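# A short proof of global existence for the Patlak–Keller–Segel–Navier–Stokes system with mass at most 8π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Wei and Zhou proved that the planar Patlak–Keller–Segel–Navier–Stokes system has a global free-energy solution when the cell mass $M$ is at most $8\pi$. We give an elementary proof that treats critical and subcritical mass together. It rests on the one-line inequality $\frac{d}{dt}\int\frac{n}{n+\delta}\ge -M$, which shows that on any finite time interval a fixed amount of mass stays at low density. The remaining mass is subcritical, and Young's and Gronwall's inequalities then bound the entropy. No rearrangement, spatial localization or sharp logarithmic Hardy–Littlewood–Sobolev inequality is needed.

## 1. Introduction

On $\mathbb R^2$ consider

$$
\begin{cases}
\partial_t n+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad c=E*n,\quad E(x)=-\frac1{2\pi}\log|x|,\\[2pt]
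\partial_t u+u\cdot\nabla u+\nabla P=\Delta u+n\nabla c,\qquad \nabla\cdot u=0,
\end{cases}
\tag{1}
$$

with initial data $(n_0,u_0)$. Only $\nabla c=\nabla E*n$ enters the equations. The free energy is

$$
\mathcal F=\int n\log n-W+\tfrac12\|u\|_2^2,\qquad W=\tfrac12\int nc .
$$

We write $w(x)=\log(1+|x|^2)$, and $L^2_\sigma$ denotes the divergence-free fields in $L^2$. Mild solutions are defined as in [LWZ]; the definition is recalled in the Appendix.

**Theorem 1.** *Let $n_0\ge0$, with $n_0,\ n_0\log n_0,\ n_0w\in L^1$ and $M=\int n_0\le8\pi$. Let $u_0\in L^2_\sigma$. Then (1) has a unique global mild solution. It is classical for $t>0$, and for all $0<t_0<T<\infty$ the following hold.*

*(a) $\displaystyle\sup_{t_0<t<T}\big(\|n(t)\|_\infty+\|u(t)\|_\infty\big)<\infty$.*

*(b) It is a free-energy solution: $n(1+|\log n|)\in L^\infty(0,T;L^1)$, $u\in L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$, and for every $t>0$*

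$$
\mathcal F(t)+\int_0^t\!\!\int\Big(n|\nabla(\log n-c)|^2+|\nabla u|^2\Big)\le\mathcal F(0).
\tag{2}
$$

This is the main theorem of Lai, Wei and Zhou [LWZ], who also assume $u_0\in H^1$. For $M=0$ it is the classical theorem on the planar Navier–Stokes equations, so we assume $M>0$.

### Previous proofs

Without fluid, global existence was proved in [BDP] for $M<8\pi$ and in [BCM] for $M=8\pi$. The assumptions on the data were weakened in [N, NO, We]. Fournier and Tardy [FT] gave a simple proof of non-explosion for measure solutions of the fluid-free equation. Gong and He [GH] introduced (1) and treated $M<8\pi$. I know of two proofs for (1) that reach $M=8\pi$.

* **Lai, Wei and Zhou** [LWZ] follow Nagai and Ogawa [NO] and split the plane into an exterior region, an annulus and a ball. More than a dozen lemmas lead to $C^2$ bounds and a local positive lower bound for $n$ in the annulus, and then to an estimate of a localized free energy. The subcritical case is quoted from [GH].

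* **Wang, Wei and Zhang** [WWZ] gave a shorter proof in 2026, for $n_0\in L^1\cap L^\infty$ and $u_0\in H^1$, with no entropy or moment assumption. They differentiate the decreasing rearrangement $n^*$ in time and use the coarea formula and the isoperimetric inequality to show that $m(s,t)=\int_0^s n^*$ satisfies $m_t\le4\pi s\,m_{ss}+mm_s$. They then prove a comparison principle for this degenerate operator and apply it to a stationary barrier. At $M=8\pi$ they also need a monotonicity formula, built from a solution of an adjoint equation, to obtain the boundary condition for the comparison. Their method gives explicit bounds independent of $u$ and allows other potential forces. We do not reprove those additional results.

### What is new

The contribution is the proof in Section 3. Both earlier proofs show that some mass cannot take part in a collapse, because it lies outside a fixed ball [LWZ] or outside any set of a given area [WWZ]. We find this mass at *low values of the density*. The quantity $\int n/(n+\delta)$ is a smoothed area of $\{n>\delta\}$. It decreases at rate at most $M$, whatever $\delta$ and $u$ are, and at a positive time it tends to infinity as $\delta\to0$.

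This observation replaces the localization in [LWZ] and all of the rearrangement analysis in [WWZ]. It also leaves room in the constants, so that the pointwise Young inequality

$$
ab\le a\log a+e^b\qquad(a\ge0,\ b\in\mathbb R)
\tag{3}
$$

can replace the logarithmic Hardy–Littlewood–Sobolev inequality.

The other ingredients are known, and we prove them in the form needed. The modified free energy goes back to Nagai [N] and is used in [NO, LWZ]. The use of (3) is a version of the Brezis–Merle argument [BM]. The passage from entropy to $L^2$ follows [JL, BDP].

We quote only textbook facts: heat kernel estimates, Sobolev embeddings, the strong maximum principle, and the Hardy–Littlewood–Sobolev and Gagliardo–Nirenberg inequalities

$$
\|\nabla E*f\|_q\le C\|f\|_p\quad\Big(1<p<2,\ \tfrac1q=\tfrac1p-\tfrac12\Big),\qquad
\|f\|_3^3\le C\|f\|_1\|\nabla f\|_2^2 .
\tag{4}
$$

The values of these constants play no role.

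## 2. Local solutions and two computations

The following routine local theory holds for any mass. It is proved in the Appendix. Put $J=\nabla n-n\nabla c-nu$, so that $\partial_tn=\nabla\cdot J$.

**Proposition 2.** *Let $0\le n_0\in L^1$ have mass $M>0$, and let $u_0\in L^2_\sigma$. There is a unique mild solution on a maximal interval $[0,T_*)$. It lies in $C([0,T_*);L^1\times L^2)$ and has the following properties.*

*(i) $(n,u)\in C^1((0,T_*);W^{m,1}\times H^m)$ for every $m$. For $t>0$ we have $n>0$ and $\int n=M$.*

*(ii) $\|n(t)\|_{4/3}+\|u(t)\|_4$ is $o(t^{-1/4})$ as $t\downarrow0$. If $T_*<\infty$, it is unbounded as $t\uparrow T_*$.*

*(iii) If $n_0w\in L^1$, then $\int nw$ is finite and continuous on $[0,T_*)$, and $W'=-\int J\cdot\nabla c$ on $(0,T_*)$.*

By (i), the functions $n,u,\nabla c$ and all their spatial derivatives are bounded on compact subintervals of $(0,T_*)$. Together with the integrability in (i), this justifies the integrations by parts below.

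Write the first equation as $\partial_tn+(u+\nabla c)\cdot\nabla n=\Delta n+n^2$, and multiply by $\beta'(n)$, where $\beta$ is smooth and $\beta(0)=0$. Since $\nabla\cdot(u+\nabla c)=-n$, we obtain

$$
\frac d{dt}\int\beta(n)=-\int\beta''(n)|\nabla n|^2+\int n\,\big(n\beta'(n)-\beta(n)\big).
\tag{5}
$$

For $\lambda>0$ let $\phi_\lambda(r)=(r+\lambda)\log(1+r/\lambda)-r$, and define

$$
S_\lambda=\int\phi_\lambda(n),\qquad Q_\lambda=\int n\log\Big(1+\frac n\lambda\Big),\qquad H_\lambda=S_\lambda-W+\tfrac12\|u\|_2^2 .
$$

Since $0\le\lambda\log(1+r/\lambda)\le r$ and $\phi_\lambda\ge0$, we have $0\le S_\lambda\le Q_\lambda\le S_\lambda+M$.

**Lemma 3.** *If $n_0w\in L^1$, then on $(0,T_*)$*

$$
H_\lambda'+D_\lambda\le\lambda Q_\lambda,\qquad\text{where}\quad D_\lambda=\int n\,|\nabla(\log(n+\lambda)-c)|^2+\|\nabla u\|_2^2 .
\tag{6}
$$

*Proof.* Let $\ell=\phi_\lambda'(n)=\log(1+n/\lambda)$. Then $J=n\nabla(\ell-c)+\lambda\nabla\ell-nu$. We have $\int\nabla\ell\cdot\nabla c=\int n\ell=Q_\lambda$. Also $\int nu\cdot\nabla\ell=0$, because $n\nabla\ell=\nabla(n-\lambda\ell)$. Hence

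$$
(S_\lambda-W)'=-\int J\cdot\nabla(\ell-c)=-\int n|\nabla(\ell-c)|^2-\lambda\|\nabla\ell\|_2^2+\lambda Q_\lambda-\int nu\cdot\nabla c .
$$

Add the energy identity $\frac12\frac d{dt}\|u\|_2^2=-\|\nabla u\|_2^2+\int nu\cdot\nabla c$. ∎

## 3. Global existence

Assume the hypotheses of Theorem 1, and suppose that $T_*<\infty$. Fix $t_0\in(0,T_*)$ and write $Q=Q_1$, $H=H_1$. All constants below are independent of $t\in[t_0,T_*)$.

**Step 1. Some mass stays at low density.** Taking $\beta(r)=r/(r+\delta)$ in (5) gives, for every $\delta>0$,

$$
\frac d{dt}\int\frac n{n+\delta}=\int\frac{2\delta|\nabla n|^2}{(n+\delta)^3}-\int\frac{n^3}{(n+\delta)^2}\ \ge\ -M .
$$

Since $n(t_0)>0$ on all of $\mathbb R^2$, the integral $\int\frac{n(t_0)}{n(t_0)+\delta}$ tends to infinity as $\delta\downarrow0$. Fix $\delta$ so that it is at least $1+MT_*$. Then $\int\frac n{n+\delta}\ge1$ on $[t_0,T_*)$. Thus $g=\frac{\delta n}{n+\delta}$ satisfies

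$$
0\le g\le\min(n,\delta),\qquad\int(n-g)\le8\pi-\delta .
\tag{7}
$$

**Step 2. The entropy dominates the potential energy.** Let $k(x)=\log^+(1/|x|)$ and $0<\alpha<2$. Apply (3) with $a=n(y)$ and $b=\alpha k(x-y)$, and integrate over $|y-x|<1$. This gives

$$
\alpha\|k*n\|_\infty\le Q+\int_{|y|<1}|y|^{-\alpha}\,dy=Q+\frac{2\pi}{2-\alpha}.
\tag{8}
$$

Since $2\pi E\le k$, (7) yields

$$
4\pi W\le\int(n-g)\,(k*n)+\int g\,(k*n)\le(8\pi-\delta)\|k*n\|_\infty+\delta M\|k\|_1 .
$$

Choose $\alpha$ so close to $2$ that $\theta=\frac{8\pi-\delta}{4\pi\alpha}<1$. Then $W\le\theta Q+C$, and therefore

$$
(1-\theta)\,Q+\tfrac12\|u\|_2^2\le H+C .
\tag{9}
$$

**Step 3. The entropy is bounded.** By (6) and (9),

$$
H'\le Q\le\frac{H+C}{1-\theta}.
$$

Gronwall's inequality bounds $H$ from above on $[t_0,T_*)$. By (9), $Q$ and $\|u\|_2$ are bounded there.

**Step 4. The solution continues.** Identity (5) with $\beta(r)=r^2$ reads $\frac d{dt}\|n\|_2^2+2\|\nabla n\|_2^2=\|n\|_3^3$. The vorticity $\omega=\operatorname{curl}u$ solves $\partial_t\omega+u\cdot\nabla\omega=\Delta\omega+\operatorname{curl}(n\nabla c)$. Testing with $\omega$, and using (4) and $\|n\|_{3/2}^2\le M\|n\|_3$, we get

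$$
\frac d{dt}\|\omega\|_2^2\le\|n\nabla c\|_2^2\le\|n\|_3^2\|\nabla c\|_6^2\le C\|n\|_3^2\|n\|_{3/2}^2\le CM\|n\|_3^3 .
$$

For $K>0$ put $f=(n-K)_+$. Then $n^3\le4f^3+4K^2n$ and $\|f\|_1\le Q/\log(1+K)$. By (4), with constants independent of $K$,

$$
\frac d{dt}\big(\|n\|_2^2+\|\omega\|_2^2\big)+2\|\nabla n\|_2^2\le C\|n\|_3^3\le\frac{CQ}{\log(1+K)}\|\nabla n\|_2^2+CK^2 .
$$

Since $Q$ is bounded, we can fix $K$ so large that the gradient term is absorbed. As $\|\omega\|_2=\|\nabla u\|_2$, it follows that $n$ is bounded in $L^1\cap L^2\subset L^{4/3}$ and $u$ is bounded in $H^1\subset L^4$ on $[t_0,T_*)$. This contradicts Proposition 2(ii).

Hence $T_*=\infty$. By Proposition 2(i), $(n,u)$ is continuous from $[t_0,T]$ into $L^\infty$, which proves Theorem 1(a). ∎

## 4. The free-energy inequality

To prove Theorem 1(b), we integrate (6) from $t=0$ and let $\lambda\to0$. The hypotheses on $n_0$, together with (8), show that $S_\lambda(0)$ and $W(0)$ are finite. Since $\log(1+r)\le3r^{1/3}$, Proposition 2(ii) gives

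$$
Q_\lambda(t)\le3\lambda^{-1/3}\|n(t)\|_{4/3}^{4/3},\qquad \|n(t)\|_{4/3}^{4/3}=o(t^{-1/3})\quad(t\downarrow0).
\tag{10}
$$

*The entropy at $t=0$.* For $K>\lambda$, the function $\beta=\phi_\lambda-\phi_K$ is convex and Lipschitz on $[0,\infty)$, and $r\beta'-\beta\le K\log(1+r/K)$. So $S_\lambda-S_K$ is continuous at $t=0$, and (5) gives $(S_\lambda-S_K)'\le KQ_K$. Therefore

$$
S_\lambda(t)\le S_\lambda(0)+Q_K(t)+K\int_0^tQ_K(s)\,ds .
$$

Taking $K=1/t$ and using (10), we obtain $\limsup_{t\downarrow0}S_\lambda(t)\le S_\lambda(0)$.

In particular, $Q_1$ is bounded on $(0,T)$. By (3) with $b=-2w$ we have $-n\log n\le2nw+e^{-2w}$. Thus $\int n|\log n|\le Q_1+2\int nw+\pi$ is also bounded on $(0,T)$.

*The potential energy at $t=0$.* The kernel

$$
4\pi E(x-y)+w(x)+w(y)=\log\frac{(1+|x|^2)(1+|y|^2)}{|x-y|^2}
$$

is nonnegative. As $t\downarrow0$, we have $n(t)\to n_0$ in $L^1$ and $\int n(t)w\to\int n_0w$. Fatou's lemma therefore gives $\liminf_{t\downarrow0}W(t)\ge W(0)$.

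*Conclusion.* Since also $u(t)\to u_0$ in $L^2$, we have $\limsup_{t\downarrow0}H_\lambda(t)\le H_\lambda(0)$. Integrating (6) gives

$$
H_\lambda(t)+\int_0^tD_\lambda\le H_\lambda(0)+\lambda\int_0^tQ_\lambda .
$$

Add $M(1+\log\lambda)$ to both sides and let $\lambda\downarrow0$. The function

$$
\phi_\lambda(r)+r(1+\log\lambda)=(r+\lambda)\log(r+\lambda)-\lambda\log\lambda
$$

decreases to $r\log r$, so $H_\lambda+M(1+\log\lambda)\to\mathcal F$ at times $0$ and $t$. By (10), $\lambda\int_0^tQ_\lambda=O(\lambda^{2/3})$. Fatou's lemma applied to $\int_0^tD_\lambda$ now gives (2). Since $\mathcal F(T)$ is finite, (2) implies $\nabla u\in L^2(0,T;L^2)$. This completes the proof of Theorem 1. ∎

## 5. A complement: no entropy or moment assumption

This section is not needed for Theorem 1. It shows that, for system (1), the same proof also covers the data allowed in [WWZ].

**Theorem 4.** *Global existence and Theorem 1(a) hold for all $0\le n_0\in L^1$ with $M\le8\pi$ and all $u_0\in L^2_\sigma$.*

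*Proof.* Section 3 used the extra hypotheses only to define and differentiate $W$. Replace $W$ by

$$
\widetilde W=\tfrac12\int n\,(\widetilde E*n),\qquad\widetilde E=E+\frac w{4\pi}=\frac1{4\pi}\log\big(1+|x|^{-2}\big),
$$

and put $\widetilde H=S_1-\widetilde W+\frac12\|u\|_2^2$. Since $0\le2\pi\widetilde E\le k+1$, Steps 1 and 2 give (9) for $\widetilde H$.

The field $V=-\frac1{4\pi}\nabla w*n$ satisfies $\|V\|_{W^{1,\infty}}\le CM$. As in the proof of Proposition 2(iii), $\widetilde W'=-\int J\cdot(\nabla c-V)$. The computation in Lemma 3 then gives

$$
\widetilde H'+\|\nabla u\|_2^2\le Q+\int n\,\nabla\cdot V+\int n\nabla c\cdot V+\int nu\cdot V .
$$

The first integral is bounded. So is the second, because it equals

$$
\tfrac12\iint\nabla E(x-y)\cdot\big(V(x)-V(y)\big)\,n(x)n(y)\,dx\,dy .
$$

The third is at most $C\|n\|_{H^{-1}}\|u\|_{H^1}$. The kernel of $(1-\Delta)^{-1}$ is at most $C(1+k)$, so $\|n\|_{H^{-1}}^2\le C(1+Q)$ by (8). Hence $\widetilde H'\le C(1+Q+\|u\|_2^2)$. By (9) and Gronwall's inequality, $Q$ and $\|u\|_2$ are bounded. Step 4 is unchanged. ∎

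## Appendix. Proof of Proposition 2

We use Kato's method [K]. Let $z=(n,u)$, $X=L^{4/3}\times L^4$ and $Y=L^1\times L^2$, with scalar, vector or matrix values as appropriate. With $\mathbb P$ the Leray projection, set

$$
N(z)=\big(n(u+\nabla c),\ u\otimes u+\nabla c\otimes\nabla c\big),\qquad A(t)(f,G)=\big(e^{t\Delta}\nabla\cdot f,\ e^{t\Delta}\mathbb P\nabla\cdot G\big).
$$

Since $n\nabla c=-\nabla\cdot(\nabla c\otimes\nabla c)+\frac12\nabla|\nabla c|^2$, the integral form of (1) is

$$
z(t)=e^{t\Delta}z_0-\int_0^tA(t-s)N(z(s))\,ds .
\tag{11}
$$

A *mild solution* is a solution $z\in C([0,T);Y)\cap C((0,T);X)$ of (11) for which $t^{1/4}\|z(t)\|_X$ is bounded near $0$. It solves the Cauchy problem for (1) in the sense of distributions.

By Hölder's inequality and (4), $N$ is the quadratic map of a bounded bilinear map $X\times X\to Y$. The heat kernel estimates give

$$
\|e^{t\Delta}\|_{Y\to X}\le Ct^{-1/4},\qquad\|A(t)\|_{Y\to Y}\le Ct^{-1/2},\qquad\|A(t)\|_{Y\to X}\le Ct^{-3/4}.
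\tag{12}
$$

**Existence and (ii).** Let $[z]_T=\sup_{0<t<T}t^{1/4}\|z(t)\|_X$. Since $\int_0^t(t-s)^{-3/4}s^{-1/2}ds=Ct^{-1/4}$, the bilinear map in (11) is bounded for this norm, uniformly in $T$. By the contraction principle, there is an absolute $\varepsilon>0$ with the following property. If $[e^{t\Delta}z_0]_T\le\varepsilon$, then (11) has exactly one solution in $C((0,T);X)$ with $[z]_T\le2\varepsilon$, and this solution satisfies $[z]_T\le2[e^{t\Delta}z_0]_T$.

For $z_0\in X\cap Y$ we have $[e^{t\Delta}z_0]_T\le T^{1/4}\|z_0\|_X$. By density and (12), $[e^{t\Delta}z_0]_T\to0$ as $T\to0$ for every $z_0\in Y$. This gives a local solution with $[z]_T\to0$. By (12), the integral in (11) is continuous in $Y$, with norm at most $C[z]_t^2$. So $z\in C([0,T);Y)$.

The solution restarted at a time $t>0$ lives for a time at least $(\varepsilon/\|z(t)\|_X)^4$. This gives the second assertion of (ii).

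**Uniqueness** (as in [B]). Two mild solutions that agree at a time $s>0$ have small norm $[z(s+\cdot)]_T$ for small $T$. They therefore agree just after $s$, and by continuation at all later times. Now let $z$ be any mild solution. Since $z(s)\to z_0$ in $Y$, there is $T>0$ such that $[e^{t\Delta}z(s)]_T\le\varepsilon$ for all small $s$. Hence $[z(s+\cdot)]_T\le2\varepsilon$. Letting $s\to0$ shows that $z$ is the solution constructed above.

**Regularity.** For $\gamma\ge0$, let $X^\gamma$ be the space of $z$ for which $h\mapsto z(\cdot+h)$ belongs to the Hölder class $C_b^\gamma(\mathbb R^2;X)$. Define $Y^\gamma$ in the same way. Since $N$ commutes with translations, the product rule shows that it maps bounded sets of $X^\gamma$ to bounded sets of $Y^\gamma$.

For bounded $t$, convolution with the heat kernel gains a quarter of a Hölder derivative at the cost of a factor $Ct^{-1/8}$. Thus $\|A(t)\|_{Y^\gamma\to X^{\gamma+1/4}}\le Ct^{-7/8}$, which is integrable at $0$. Restarting (11) at positive times and using induction, we find that $z$ is locally bounded on $(0,T_*)$ in every $X^\gamma$. By the second bound in (12), the same holds in every $Y^\gamma$, and hence in every $W^{m,1}\times H^m$. Interpolation with continuity in $Y$ gives continuity in these spaces. The equation then gives $C^1$ regularity in time.

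**Mass and positivity.** Integrating the equation gives $\int n=M$. Identity (5) uses only the regularity just proved. Apply it to the convex function $\beta(r)=\sqrt{r^2+\eta^2}-\eta$, for which $0\le r\beta'-\beta\le\eta$, and let $\eta\downarrow0$. This gives

$$
\|n(t)\|_1\le\|n_0\|_1=\int n(t),
$$

so $n\ge0$. Since $M>0$, the strong maximum principle for $\partial_tn+(u+\nabla c)\cdot\nabla n-\Delta n=n^2\ge0$ gives $n>0$. This proves (i).

**Proof of (iii).** For $R\ge1$, the functions $w_R(x)=w(x)-w(x/R)$ are bounded and increase to $w$ as $R\to\infty$. Their first and second derivatives are bounded uniformly in $R$. Hence

$$
\Big|\frac d{dt}\int nw_R\Big|=\Big|\int n\Delta w_R+\int n(u+\nabla c)\cdot\nabla w_R\Big|\le C\big(M+\|z\|_X^2\big).
$$

The right side is integrable down to $t=0$. Integrating in time and letting $R\to\infty$ shows that $\int nw$ is finite and continuous on $[0,T_*)$.

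Finally, $E_j=\max(-j,\min(E,j))$ is even, bounded and Lipschitz, so

$$
\frac d{dt}\,\frac12\int n\,(E_j*n)=-\int J\cdot(\nabla E_j*n).
$$

On compact subintervals of $(0,T_*)$, the quantities $\int n\,(|E|*n)$, $\||\nabla E|*n\|_\infty$ and $\|J\|_1$ are bounded. Integrate in time and let $j\to\infty$. Dominated convergence gives $W'=-\int J\cdot\nabla c$. ∎

## References

[B] H. Brezis, Remarks on the preceding paper by M. Ben-Artzi, *Arch. Rational Mech. Anal.* 128 (1994), 359–360.

[BCM] A. Blanchet, J. A. Carrillo, N. Masmoudi, Infinite time aggregation for the critical Patlak–Keller–Segel model in $\mathbb R^2$, *Comm. Pure Appl. Math.* 61 (2008), 1449–1481.

[BDP] A. Blanchet, J. Dolbeault, B. Perthame, Two-dimensional Keller–Segel model: optimal critical mass and qualitative properties of the solutions, *Electron. J. Differential Equations* 2006, No. 44.

[BM] H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, *Comm. Partial Differential Equations* 16 (1991), 1223–1253.

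[FT] N. Fournier, Y. Tardy, A simple proof of non-explosion for measure solutions of the Keller–Segel equation, arXiv:2202.03508.

[GH] Y. Gong, S. He, On the $8\pi$-critical-mass threshold of a Patlak–Keller–Segel–Navier–Stokes system, *SIAM J. Math. Anal.* 53 (2021); arXiv:2003.12174.

[JL] W. Jäger, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, *Trans. Amer. Math. Soc.* 329 (1992), 819–824.

[K] T. Kato, Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions, *Math. Z.* 187 (1984), 471–480.

[LWZ] C.-C. Lai, J. Wei, Y. Zhou, Global existence of free-energy solutions to the 2D Patlak–Keller–Segel–Navier–Stokes system with critical and subcritical mass, *Indiana Univ. Math. J.* 72 (2023); arXiv:2101.08306.

[N] T. Nagai, Global existence and decay estimates of solutions to a parabolic-elliptic system of drift-diffusion type in $\mathbb R^2$, *Differential Integral Equations* 24 (2011), 29–68.

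[NO] T. Nagai, T. Ogawa, Global existence of solutions to a parabolic-elliptic system of drift-diffusion type in $\mathbb R^2$, *Funkcial. Ekvac.* 59 (2016), 67–112.

[We] D. Wei, Global well-posedness and blow-up for the 2-D Patlak–Keller–Segel equation, *J. Funct. Anal.* 274 (2018), 388–401.

[WWZ] W. Wang, D. Wei, Z. Zhang, Critical mass threshold for the 2D Patlak–Keller–Segel–Navier–Stokes system, arXiv:2606.02070 (2026).
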